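\documentclass[preprint,3p,twocolumn]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sh}{\hat s}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}

\begin{document}

\title{A Ceiling on Air-Shower Searches for Supersymmetry with Neutrino Telescopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an upper bound on the parton luminosity that cosmic-ray air showers deliver to a neutrino telescope. It covers all shower particles and all generations at once, for any primary composition. For long-lived staus of mass $m$ produced through their gauge couplings, it allows at most $6\times10^{-3}\,(320\GeV/m)^6$ tracks per km$^2$\,yr\,sr. The published limit $m>320\GeV$ from IceCube data rests on a signal more than $10^4$ times larger, and does not hold. We do not obtain a higher mass limit. We show that this method cannot give one: ten years of all-sky IceCube data cannot reach $270\GeV$, even without background. We also bound the rate from general quark-, gluon- and photon-initiated mechanisms in terms of their LHC cross-section, which extends earlier negative results from benchmark spectra to a whole class of theories.
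\end{abstract}

\maketitle

Heavy charged particles with long lifetimes arise in many extensions of the Standard Model. The standard example is a stau whose only open decay, to a tau lepton and a gravitino, is very slow \cite{Giudice}. Its gauge couplings guarantee pair production, so a null search bounds its mass $m$. ATLAS now excludes $m<615\GeV$ for a mostly right-handed stau and $m<790\GeV$ for degenerate left- and right-handed staus, at 95\% C.L. \cite{ATLAS}. CMS reaches $690\GeV$ \cite{CMS}.

Neutrino telescopes could see staus made by cosmic neutrinos in the Earth \cite{ABC} or by cosmic rays in the atmosphere \cite{Ahlers}. Meighen-Berger et al.\ \cite{MB} proposed to look for the atmospheric staus as an excess of faint, nearly horizontal tracks. Assuming Drell--Yan production, they reported $m>320\GeV$ from one year of IceCube data, and projected $450\GeV$ for ten years.

Other studies were less optimistic. Refs.~\cite{Ahlers,Ando} had found that hadronic collisions give at best marginal rates, even with light coloured superpartners. An IceCube simulation gave a sensitivity of $63.2\GeV$ at 90\% C.L., but expected better selection and reconstruction to bring it to the LHC level \cite{ICstau}. The closest work to ours is that of Bhattacharya, Reno and Sarcevic \cite{BRS}. They judged direct production to be too small, and computed the flux from squark decays for benchmark spectra. Above a muon-equivalent energy of $100\TeV$ they found rates below those of Ref.~\cite{MB}, and constraints weaker than those from colliders. Each of these calculations follows hadron beams in a chosen model, so none gives an upper bound. Shower photons and leptons, other superpartner spectra, and new interactions above the LHC energy all remain possible sources of a larger signal.

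In this letter we bound these sources together. We limit the number of parton collisions above a given energy without solving the cascade equations, and then apply the result to gauge production and to general mechanisms. The argument combines the spectrum-weighted moments of cascade theory \cite{GER} with the potential-function (``drift'') method used for random algorithms \cite{Drift}. The idea of comparing cosmic-ray and LHC luminosities appears in Ref.~\cite{Taylor}.

As in the studies above, showers develop along the direction of the primary, and hard collisions factorize into parton densities and partonic cross-sections. We work at leading order, where the densities are non-negative and obey the momentum sum rule. We count the collisions of every shower particle with air nuclei, and of shower muons with nuclei underground. The production threshold is $M\ge2m\ge200\GeV$, so only energies above $M^2/2m_N>2\times10^4\GeV$ matter, where $m_N$ is the nucleon mass. In that range we use four empirical inputs, each with a safety margin. Their basis is given in \ref{app:shower} and \ref{app:target}. The constants $J$ are in GeV$^2$\,cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$.

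(i) The all-particle primary spectrum is at most $J_0/E^3$, with $J_0=10^3$. This is about twice the largest measured value \cite{PDG}.

(ii) Call nuclei, light hadrons, photons and $e^\pm$ \emph{ordinary}. Such a particle collides or decays at a rate $r$ per unit depth, and its daughters take energy fractions $z_k$ with $\sum z_k\le1$. We require
\begin{equation}\label{eq:drift}
r\,\Big\langle 1-\sum_k z_k^2\Big\rangle\ge\frac1\Lambda,\qquad \Lambda=300\ \mathrm{g/cm^2}.
\end{equation}
Feynman scaling is not assumed. Above $10^9\GeV$ we let $\Lambda$ grow as $\sqrt E$ to allow for the Landau--Pomeranchuk--Migdal (LPM) effect. We omit this small correction from the intermediate formulas, but include it in all final numbers (\ref{app:lpm}).

(iii) The remaining, \emph{penetrating} particles are muons, taus, neutrinos and heavy-flavour hadrons. They are created with a total spectrum of at most $J_p/E^3$, with $J_p=5$, and cross at most $X_a=4\times10^4$\,g/cm$^2$ of air. Muons enter the ground with a spectrum of at most $J_\mu/E^3$, with $J_\mu=0.4$. Their mean energy loss there is at least $bE$, with $b=2\times10^{-6}$\,cm$^2$/g.

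(iv) Let $f_j(x)$ be the density of quarks, antiquarks, gluons or photons of type $j$ per target nucleon. Let $F_j$ be the smallest non-increasing function with $F_j\ge xf_j$ on $(0,1]$, and put $t_j=\int_0^1xF_j\,\dd x$. Then
\begin{equation}\label{eq:moments}
\sum_j t_j\le0.2,\qquad t_\gamma\le3\times10^{-3}.
\end{equation}
The factorization scale is the partonic collision energy $\sqrt{\sh}$, capped at $4\TeV$.

The central quantity is $T(\epsilon)$, the intensity of beam partons with energy at least $\epsilon$, integrated over depth along a line of sight. Partons of every type in every shower particle are included, and a photon or lepton counts as a parton of itself. We prove in \ref{app:shower} that, in every direction,
\begin{equation}\label{eq:T}
T(\epsilon)\le\frac{W}{\epsilon^2},\qquad
W=2J_0\Lambda+J_pX_a+\frac{J_\mu}{b}.
\end{equation}
In the units above, $W=(6+2+2)\times10^5=10^6$.

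A beam parton of energy $\epsilon$ and a target parton collide at $\sh=2m_Nx\epsilon$. Extend $F_j$ by zero beyond $x=1$ and write $F_j(x)=\int_{y\ge x}|\dd F_j(y)|$. Exchanging the order of integration gives
\begin{align}
\int|\dd T(\epsilon)|\,F_j\Big(\frac{\sh}{2m_N\epsilon}\Big)
&=\int|\dd F_j(y)|\,T\Big(\frac{\sh}{2m_Ny}\Big)\nonumber\\
&\le\frac{8m_N^2W\,t_j}{\sh^2},
\end{align}
where we used $\int y^2|\dd F_j|=2t_j$. Multiplied by the exposure and by the number $N_A$ of nucleons per gram, the left side bounds the integrated luminosity $L_j$ per unit $\ln\sh$ on target partons $j$. Let $\Ex$ be the exposure in units of km$^2$\,yr\,sr $=3.156\times10^{17}$\,cm$^2$\,s\,sr. Then
\begin{equation}\label{eq:lumi}
\frac{\dd L_j}{\dd\ln\sh}\le\frac{2L_0\,\Ex\,t_j}{\sh^2},\qquad
L_0=0.67\ \mathrm{pb^{-1}TeV^4},
\end{equation}
where $L_0$ is $4m_N^2N_AW$ times the unit exposure. With two staus per production event, the mean number of tracks obeys
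\begin{equation}\label{eq:master}
N\le4L_0\Ex\int_{M^2}^\infty\frac{\dd\sh}{\sh^3}\sum_jt_j\max_i\hat\sigma_{ij}(\sh).
\end{equation}
This is our main result. It holds for arbitrary partonic cross-sections $\hat\sigma_{ij}$, including those with resonances or cascade decays. Stau decay, energy loss and event selection can only lower $N$.

We first apply it to the two processes fixed by the gauge couplings, $q\bar q\to\tilde\tau^+\tilde\tau^-$ and $\gamma\gamma\to\tilde\tau^+\tilde\tau^-$. The second describes, among other things, the conversion of shower photons on air nuclei, which is absent from the calculation of Ref.~\cite{MB}. For any stau mixing angle and $M=2m$, \ref{app:xs} gives
\begin{align}
\int\frac{\dd\sh}{\sh^3}\,\hat\sigma_{q\bar q}&\le\frac{16}{2835}\frac{\pi\alpha^2}{M^6},\label{eq:Iqq}\\
\int\frac{\dd\sh}{\sh^3}\,\hat\sigma_{\gamma\gamma}&=\frac{16}{75}\frac{\pi\alpha^2}{M^6}.\label{eq:Igg}
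\end{align}
Weighted with the moments (\ref{eq:moments}), the two coefficients add up to $1.77\times10^{-3}$. With $\alpha\le1/120$ and $1\TeV^{-2}=389.4$\,pb, we find $N\le4.04\times10^{-4}\,\Ex\,(\mathrm{TeV}/M)^6$. Hence, for each stau species with $100\GeV\le m\le1\TeV$,
\begin{equation}\label{eq:gauge}
N\le6\times10^{-3}\;\Ex\,\Big(\frac{320\GeV}{m}\Big)^6 .
\end{equation}

Ref.~\cite{MB} used an area of $1$\,km$^2$ for one year, at zenith angles between $85^\circ$ and $90^\circ$. Thus $\Ex=2\pi\cos85^\circ=0.55$. It predicts 8 selected events for $m=430\GeV$, whereas Eq.~(\ref{eq:gauge}) allows $5.6\times10^{-4}$ before any selection. A rough count confirms the conflict. By (i), fewer than $6\times10^8$ primaries above the threshold of $4\times10^5\GeV$ point at the detector during this exposure. The production probability per collision is about $\sigma/(20\,\mathrm{mb})$ \cite{Ahlers}, so four pairs would need $\sigma$ of order $100$\,pb. The Drell--Yan cross-section at this mass is of order $1$\,fb even at $13\TeV$. We cannot locate the origin of the discrepancy from the published description.

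No statistical method can compensate for so small a signal. With probability at least $e^{-N}$ no stau arrives, and the data are then distributed as pure background. For any test, therefore,
\begin{equation}
P_{\rm s+b}(\text{exclude})\ge e^{-N}P_{\rm b}(\text{exclude}).
\end{equation}
At 95\% C.L. the left side is at most $0.05$, so $P_{\rm b}(\text{exclude})\le0.05\,e^N$. For $m=320\GeV$ and $\Ex=0.55$ this is $5.02\%$, essentially what one gets by ignoring the data. An exclusion in half of all background-only experiments needs $N\ge\ln10$. The median mass reach of any analysis is thus below
\begin{equation}\label{eq:reach}
m_{\max}=119\GeV\times\Ex^{1/6}.
\end{equation}
Table~\ref{tab} lists examples. Matching the ATLAS limit of $615\GeV$ would take $\Ex>1.9\times10^4$, or 1500 years of all-sky operation of a perfect 1\,km$^2$ detector.

\begin{table}[t]
\centering\footnotesize
\setlength{\tabcolsep}{3pt}
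\begin{tabular}{lccc}
\hline
Data set & $\Ex$ & $N(615\GeV)$ & $m_{\max}$/GeV\\
\hline
1\,km$^2$, 1\,yr, band & 0.55 & $7\times10^{-5}$ & 108\\
1\,km$^2$, 10\,yr, band & 5.5 & $7\times10^{-4}$ & 159\\
1\,km$^2$, 10\,yr, $4\pi$ & 126 & 0.015 & 267\\
10\,km$^2$, 20\,yr, $4\pi$ & 2513 & 0.30 & 439\\
\hline
\end{tabular}
\caption{Upper bounds on the number of tracks and on the median mass reach for gauge production. ``Band'' means zenith angles from $85^\circ$ to $90^\circ$. For the first two rows, Ref.~\cite{MB} quotes $320\GeV$ (observed) and $450\GeV$ (projected).}
\label{tab}
\end{table}

Staus may also come from heavier superpartners or from new interactions. Suppose that $\hat\sigma_{ij}\le\kappa/\sh$ above a threshold $M\le4\TeV$, for every initial state, including those with a beam lepton. Equations (\ref{eq:moments}) and (\ref{eq:master}) give $N\le\frac43(0.2)L_0\Ex\kappa/M^6$, that is,
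\begin{equation}\label{eq:kappa}
N\le71\,\kappa\,\Ex\,(\mathrm{TeV}/M)^6 .
\end{equation}
Very energetic collisions thus contribute little, even at strong coupling. The less energetic ones also occur at the LHC, and in far greater numbers.

To combine these two facts, consider any mechanism initiated by quarks, gluons or photons, with $m\ge520\GeV$. Below $\sqrt{\sh}=4\TeV$ its cross-sections are arbitrary. Above that energy we ask only that $\hat\sigma_{ij}\le48\pi/\sh$. Unitarity guarantees this for production in partial waves up to spin 2, and ordinary QCD pair production lies orders of magnitude below it. Let $\sigma_{13}$ be the inclusive stau-pair cross-section of the mechanism in $pp$ collisions at $13\TeV$. With one more input, a lower bound on the proton's parton densities, we show in \ref{app:lhc} that
\begin{equation}\label{eq:general}
N\le\Big(0.42\,\frac{\sigma_{13}}{\mathrm{fb}}+2.7\Big)\,\Ex .
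\end{equation}

The background to single tracks is much larger. IceCube collected $6.5\times10^5$ neutrino-induced muons from half the sky in 9.5 years \cite{ICnumu}, or about $10^4$ per unit $\Ex$. The LHC stau limits correspond to cross-sections of order $0.1$\,fb. Even for $\sigma_{13}=1$\,fb, Eq.~(\ref{eq:general}) allows only 3.2 tracks per unit $\Ex$. Because the bound holds direction by direction, a choice of angular window cannot raise this figure. For $\Ex=126$ the counting significance is below $0.4\sigma$. Reaching $1.64\sigma$ needs $\sigma_{13}>28$\,fb, so nearly 4000 stau pairs would have had to go unnoticed in the 140\,fb$^{-1}$ analysed by ATLAS.

These results are ceilings, and the true rates lie well below them. The mass reach depends only on the sixth root of the normalization, so a higher-order correction as large as a factor of two would move it by 12\%. The conflict with Ref.~\cite{MB} does not even need input (ii). Energy conservation alone gives Eq.~(\ref{eq:T}) with $J_0X_a$ in place of $2J_0\Lambda$. This raises $W$ by a factor below 41, and still leaves fewer than $0.14$ tracks at $320\GeV$.

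In summary, air-shower searches do not support the limit $m>320\GeV$. For gauge production they cannot overtake the LHC even with a telescope ten times larger than IceCube. Equations (\ref{eq:master}), (\ref{eq:kappa}) and (\ref{eq:general}) use no property of the stau, and apply equally to other pair-produced heavy particles. They do not cover production by astrophysical neutrinos, or by neutrinos interacting inside the Earth \cite{ABC,Ando}. There the available column depth is millions of times larger than $\Lambda$, which makes it the more promising route for neutrino telescopes.

\appendix

\section{Shower development}\label{app:shower}

We prove Eq.~(\ref{eq:T}). A particle of energy $E<\epsilon$ contains no parton of energy $\epsilon$ or more. For $E\ge\epsilon$, the momentum sum rule for its densities $f_i$ bounds their mean number by
\begin{equation}\label{eq:count}
\sum_i\int_{\epsilon/E}^1f_i\,\dd x\le\frac E\epsilon\sum_i\int_0^1xf_i\,\dd x=\frac E\epsilon .
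\end{equation}
It therefore suffices to bound the depth integral of the energy held in particles with $E\ge\epsilon$. We split these particles into three groups.

\emph{Ordinary particles with only ordinary ancestors.} We allow $\Lambda$ to depend on energy, with $\Lambda(E)/E$ non-increasing. Put $\bar E=\max(E,\epsilon)$ and define
\begin{equation}
h(E)=\frac{\Lambda(\bar E)}{\bar E},\qquad V(E)=\int_0^Eh(E')\,\dd E',
\end{equation}
and $U(E)=EV(E)$. The function $V$ is increasing and concave. For $E\ge\epsilon$ and $0\le z\le1$, concavity gives $V(E)\ge\Lambda(E)$ and
\begin{equation}
V(zE)\le V(E)-(1-z)\Lambda(E).
\end{equation}
When a particle with $E\ge\epsilon$ splits, we thus have, with $V$ and $\Lambda$ evaluated at $E$,
\begin{align}
\sum_kU(z_kE)&\le E(V-\Lambda)\sum_kz_k+E\Lambda\sum_kz_k^2\nonumber\\
&\le U(E)-E\Lambda\Big(1-\sum_kz_k^2\Big).\label{eq:step}
\end{align}

Let $S(X)$ be the sum of $U$ over the particles of this group at depth $X$. It cannot increase through splittings below $\epsilon$, through continuous energy loss, or when penetrating daughters leave the group. Equations (\ref{eq:drift}) and (\ref{eq:step}) then imply
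\begin{equation}
\frac{\dd\langle S\rangle}{\dd X}\le-\Big\langle\sum_{E_n\ge\epsilon}E_n\Big\rangle ,
\end{equation}
where $n$ runs over the group. For a primary of energy $E_0\ge\epsilon$ we have $S(0)=U(E_0)$, and always $S\ge0$. Hence
\begin{equation}
\int\dd X\,\Big\langle\sum_{E_n\ge\epsilon}E_n\Big\rangle\le E_0V(E_0).
\end{equation}
Primaries below $\epsilon$ contribute nothing. We apply Eq.~(\ref{eq:count}), fold with input (i) and integrate by parts:
\begin{align}
T_1(\epsilon)&\le\frac{J_0}{\epsilon}\int_\epsilon^\infty\frac{V(E)}{E^2}\,\dd E\nonumber\\
&=\frac{J_0}{\epsilon}\bigg[\frac{\Lambda(\epsilon)}{\epsilon}+\int_\epsilon^\infty\frac{\Lambda(E)}{E^2}\,\dd E\bigg].\label{eq:T1}
\end{align}
For constant $\Lambda$ this is $2J_0\Lambda/\epsilon^2$. Under our hypotheses it is optimal to within a factor of four, since pointlike primaries absorbed at the rate $1/\Lambda$ give $J_0\Lambda/2\epsilon^2$.

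\emph{Penetrating particles and their descendants in air.} A family founded with energy $E$ holds at most $E$ at any later depth. Therefore
\begin{equation}
T_2(\epsilon)\le X_a\int_\epsilon^\infty\frac{J_p}{E^3}\frac E\epsilon\,\dd E=\frac{J_pX_a}{\epsilon^2}.
\end{equation}
Applied to the primaries themselves, the same argument gives the bound $J_0X_a/\epsilon^2$ that avoids input (ii).

\emph{Muons underground.} A muon entering with energy $E_0$ obeys $\dd\langle E\rangle/\dd X\le-b\langle E\rangle$, so $\int\langle E\rangle\,\dd X\le E_0/b$. This gives $T_3\le J_\mu/b\epsilon^2$. The sum $T_1+T_2+T_3$ proves Eq.~(\ref{eq:T}).

The constants in (ii) and (iii) are chosen as follows. The smallest hadron--air cross-section tabulated in Ref.~\cite{Ahlers} is that of kaons, $222$\,mb at $2\times10^4\GeV$. It corresponds to $1/r<110$\,g/cm$^2$. Since $\sum z_k^2\le\max z_k$, Eq.~(\ref{eq:drift}) holds whenever the mean inelasticity $\langle1-\max z_k\rangle$ exceeds $0.37$. Interaction models give about $0.5$ or more \cite{GER}. Nuclei are degraded at least as fast as their nucleons.

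For photons and electrons, the fully screened Bethe--Heitler spectra \cite{PDG} make the left side of Eq.~(\ref{eq:drift}) equal to $1/X_0$ times
\begin{align}
\int_0^12z(1-z)\big[1-\tfrac43z(1-z)\big]\dd z&=\tfrac{11}{45},\\
\int_0^12(1-z)\big[\tfrac43(1-z)+z^2\big]\dd z&=\tfrac{19}{18},
\end{align}
respectively. With $X_0=37$\,g/cm$^2$ the corresponding lengths are about $150$ and $35$\,g/cm$^2$, both below $\Lambda$.

The standard muon spectrum \cite{GER} is largest near the horizon. There, $E^3$ times the spectrum is about $0.2$ in our units at $2\times10^4\GeV$, and it falls with energy. The neutrino spectrum is smaller. Charm production moments of a few $10^{-3}$ contribute at most about 1. Both $J_\mu$ and $J_p$ therefore have a margin of two or more.

\section{Target partons}\label{app:target}

At a scale of $2\GeV$, global fits \cite{CT18} give $\sum_j\int x^2f_j\,\dd x\approx0.2$, and we allow $0.25$. Let $a_q$ and $a_g$ be the quark and gluon parts of this sum. Leading-order evolution gives
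\begin{align}
\frac{\dd(a_q+a_g)}{\dd\ln\mu^2}&=-\frac{\alpha_s}{2\pi}\Big[2a_q+\Big(\frac{21}{5}+\frac{n_f}{10}\Big)a_g\Big]\nonumber\\
&\le-\frac{\alpha_s}{\pi}(a_q+a_g).
\end{align}
As $\alpha_s$ falls from $0.30$ to $0.107$, the sum drops below $0.25\,(0.107/0.30)^{12/25}<0.16$ for all $\mu\ge200\GeV$. At these scales each $xf_j$ is decreasing, apart from a plateau in the valence region, so $F_j\simeq xf_j$. The value $0.2$ in Eq.~(\ref{eq:moments}) leaves room for this difference, for nuclear effects and for photons.

Photons carry less than $0.6\%$ of the proton's momentum up to $4\TeV$ \cite{LUX}, and less of the neutron's \cite{Neutron}. Their $xf_\gamma$ is decreasing and convex and vanishes at $x=1$. It is thus a positive mixture of the functions $\max(a-x,0)$ with $a\le1$, each of which has mean $x$ equal to $a/3$. Its contribution to $t_\gamma$ is therefore at most $2\times10^{-3}$.

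The coherent field of a nucleus with form factor $G$ adds \cite{Budnev}
\begin{equation}
xf_\gamma\le\frac{Z^2\alpha}{\pi A}\int_{x^2m_N^2}^\infty\frac{\dd Q^2}{Q^2}\,G^2(Q^2).
\end{equation}
For $G^2=e^{-Q^2R^2/3}$ this contributes at most $3Z^2\alpha/(2\pi Am_N^2R^2)$, about $10^{-4}$ for air, water or rock. Atomic electrons have $x=m_e/m_N$ and a second moment of order $10^{-7}$, and we neglect them.

\section{Production cross-sections}\label{app:xs}

Put $u=M^2/\sh$, $\beta=\sqrt{1-u}$ and $\ell=\ln\frac{1+\beta}{1-\beta}$. The Born cross-sections are \cite{DEQ,Budnev}
\begin{align}
\hat\sigma_{q\bar q}&=\frac{\pi\alpha^2}{9\sh}\,\beta^3\,C_q,\\
\hat\sigma_{\gamma\gamma}&=\frac{2\pi\alpha^2}{\sh}\Big[(1+u)\beta-u\Big(1-\frac u2\Big)\ell\Big],
\end{align}
where
\begin{align}
C_q&=\tfrac12\sum_{\lambda=L,R}\big(g_q^\lambda w-Q_q\big)^2,\\
w&=\frac{s_W^2-\frac12\cos^2\theta_{\tilde\tau}}{s_W^2c_W^2}\,\frac{\sh}{\sh-M_Z^2},
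\end{align}
and $g_q^\lambda=T_3^\lambda-Q_qs_W^2$. For $s_W^2=0.23$, $\sqrt{\sh}\ge200\GeV$ and any mixing angle $\theta_{\tilde\tau}$, we have $-1.94\le w\le1.65$. At these two endpoints $C_u=0.97,\,0.43$ and $C_d=0.68,\,0.17$. Since $C_q$ is convex in $w$, it is below 1 throughout.

The integration measure is $\dd\sh/\sh^3=u\,\dd u/M^4$. Equation (\ref{eq:Iqq}) follows from $\int_0^1u^2\beta^3\dd u=16/315$. For photon fusion we need
\begin{equation}
\int_0^1u^2\beta\,\dd u=\frac{16}{105},\qquad\int_0^1u^3\beta\,\dd u=\frac{32}{315}.
\end{equation}
Because $\dd\ell/\dd u=-1/(u\beta)$, integration by parts gives $\int_0^1u^n\ell\,\dd u=B(n+1,\frac12)/(n+1)$. This equals $8/35$ for $n=3$ and $256/1575$ for $n=4$. Then
\begin{equation}
2\Big[\frac{16}{105}+\frac{32}{315}-\frac{8}{35}+\frac{128}{1575}\Big]=\frac{16}{75},
\end{equation}
which is Eq.~(\ref{eq:Igg}).

\section{Comparison with the LHC}\label{app:lhc}

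The additional input is the following.

(v) For $0.07\le x\le0.35$ and scales from $1$ to $4\TeV$, the proton densities of the five quark flavours, their antiquarks, the gluon and the photon satisfy
\begin{equation}\label{eq:lower}
x^3f_j^p(x)\ge\max\big(3\times10^{-5},\ 0.03\,t_j\big).
\end{equation}
These constants are rounded down from the approximate magnitudes of the published densities \cite{CT18,LUX}. In this window the rarest partons, photons and $b$ quarks, have $x^3f$ of order $10^{-4}$, and the smallest ratios $x^3f^p_j/t_j$ are of order $0.1$. Input (v) affects only the first term of Eq.~(\ref{eq:general}), which scales inversely with the product of the two constants.

With $s=(13\TeV)^2$ and $x_{1,2}=\sqrt{\sh/s}\,e^{\pm y}$,
\begin{equation}
\sigma_{13}=\sum_{i,j}\int\frac{\dd\sh}{\sh}\,\dd y\;x_1f_i^p(x_1)\,x_2f_j^p(x_2)\,\hat\sigma_{ij}.
\end{equation}
For $1.04\TeV\le\sqrt{\sh}\le4\TeV$, both $x_1$ and $x_2$ lie in the window of (v) on an interval of $y$ whose length is at least
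\begin{equation}
2\min\Big(\ln\frac{0.08}{0.07},\ \ln\frac{0.35}{4/13}\Big)>\frac14 .
\end{equation}
On this interval, Eq.~(\ref{eq:lower}) gives $x_1f_i^p\,x_2f_j^p\ge9\times10^{-7}\,t_j\,s^2/\sh^2$. All terms are non-negative, and a sum over $i$ is at least its largest term. Therefore
\begin{equation}
\sigma_{13}\ge6.4\times10^{-3}\TeV^4\times I,
\end{equation}
where $I$ is the part of the integral in Eq.~(\ref{eq:master}) with $\sqrt{\sh}\le4\TeV$. This part contributes at most $4L_0\Ex I\le0.42\,\Ex\,\sigma_{13}/\mathrm{fb}$ tracks.

Above $4\TeV$ we use Eq.~(\ref{eq:kappa}) with $M=4\TeV$ and $\kappa=48\pi$, which gives less than $2.7\,\Ex$. The two parts add up to Eq.~(\ref{eq:general}).

The value of $\kappa$ comes from unitarity. An inelastic partial wave of spin $J$ contributes at most $4\pi(2J+1)/\sh$, which sums to $36\pi/\sh$ for $J\le2$. For identical initial states the limit doubles but only even $J$ occur, giving $48\pi/\sh$.

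\section{LPM suppression}\label{app:lpm}

In air at sea level the LPM scale is $2.3\times10^8\GeV$, and it is higher at altitude. Well above this scale, electromagnetic interaction lengths grow as $\sqrt E$ \cite{Klein}. The full form of input (ii) is accordingly
\begin{equation}
\Lambda(E)=\Lambda\max\big(1,\sqrt{E/E_L}\big),\quad E_L=10^9\GeV.
\end{equation}
Put $v=\epsilon/E_L$. Equation (\ref{eq:T1}) then gives $J_0\Lambda/\epsilon^2$ times $2+v$ for $v\le1$, and times $3\sqrt v$ for $v\ge1$. Both factors are at most $2+9v/8$.

Repeating the derivation of Eq.~(\ref{eq:lumi}) with the extra term replaces $t_j$ by $\int_0^1(x+\delta)F_j\,\dd x$, where
\begin{equation}
\delta=\frac{9J_0\Lambda\,\sh}{32\,m_NWE_L}<\frac{\sh}{(100\TeV)^2}.
\end{equation}
Below $4\TeV$ we have $\delta<0.002$, and we understand $t_j$ in input (v) to include this shift.

The integrals $\int F_j\,\dd x$ are essentially momentum fractions. We allow $1.1$ for their sum and $0.01$ for the photon. The bounds (\ref{eq:moments}) are then multiplied by at most $1+\sh/(40\TeV)^2$. In the integrals behind Eqs.~(\ref{eq:Iqq}), (\ref{eq:Igg}) and (\ref{eq:kappa}), the mean of $\sh/M^2$ is $9/4$, $5/3$ and $3/2$, respectively. The correction is thus below $0.6\%$ in Eq.~(\ref{eq:gauge}) and at most $1.5\%$ in Eq.~(\ref{eq:kappa}). The uncorrected coefficients are $5.87\times10^{-3}$ and $69.7$, so the quoted values $6\times10^{-3}$ and $71$ cover it.

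\end{document}
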